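\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bo}{\partial}
\newcommand{\atom}{\mathtt{Atom}}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cu}{\mathcal U}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\car}{\mathcal R}
\newcommand{\dq}{\mathbb Q}
\newcommand{\dz}{\mathbb Z}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoreme}{Théorème}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Discrete Morse Theory for free chain complexes\\ with arbitrary matchings\\[2ex]
\large Théorie de Morse discrète pour les complexes de chaînes libres\\ munis de couplages arbitraires}
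\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozlov's theorem splits a free chain complex of finite type, carrying an acyclic matching, into its Morse complex and a sum of acyclic two-term complexes. We prove a splitting theorem for every matching on every free chain complex over any ring. The infinite gradient paths, closed or not, supply the additional generators. When no such path is recurrent, each matched pair still gives an acyclic summand, and the number of additional generators is the maximal number of disjoint rays. This removes the finiteness hypothesis from a theorem of Kukie\l a.

We also determine exactly the gradient graphs for which all matched pairs split off, whatever the weights. Finally, we show that for every gradient graph a rematching attains the smallest number of generators that this graph can guarantee.

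\medskip\noindent{\bf Résumé.}
Nous étendons le théorème de décomposition de Kozlov à tout couplage sur tout complexe de chaînes libre, sur un anneau quelconque. Les générateurs supplémentaires proviennent des chemins gradients infinis. Nous caractérisons les graphes gradients pour lesquels toutes les paires se scindent, et nous montrons que la méthode est optimale pour chaque graphe gradient.
\end{abstract}

\section*{Version française abrégée}

Nous supprimons les hypothèses de finitude et d'acyclicité du théorème de Kozlov \cite{Ko}. À un couplage partiel $\cm$ on associe son graphe gradient, dans lequel toute flèche de poids non inversible est dédoublée. Une \emph{orbite} est une classe de chemins infinis ayant une queue commune. Elle est \emph{récurrente} si chaque queue contient un segment qui n'est pas déterminé par ses extrémités.

\begin{theoreme}
Tout complexe de chaînes libre muni d'un couplage partiel $\cm$ est somme directe de complexes atomiques et d'un complexe libre ayant, en dimension $n$, un générateur par élément critique, au plus un par orbite de dimension $n$, et au plus un par orbite récurrente de dimension $n-1$. En l'absence d'orbites récurrentes, chaque paire de $\cm$ fournit un atome, et le nombre de générateurs supplémentaires en dimension $n$ est le nombre maximal de rayons disjoints de cette dimension.
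\end{theoreme}

La section 3 établit deux réciproques, à l'aide de poids génériques.

\section{Partial matchings on chain complexes and their orbits.}

Forman's discrete Morse theory \cite{Fo} reduces a finite CW complex to the cells left over by an acyclic matching. Kozlov \cite[Theorem 2.1]{Ko} proved an algebraic version for complexes of finitely generated free modules over a commutative ring, bounded on the right. Such a complex is the direct sum of its Morse complex and of one acyclic two-term complex for each matched pair. Infinite ranks are allowed in the versions of Sköldberg \cite{Sk}, Jöllenbeck and Welker \cite{JW}, and Chen, Liu and Zhou \cite{CLZ}. In all of these, the hypotheses make the block of the boundary operator between the matched elements invertible.

In general the critical elements do not suffice: both a circle and a half-line have matchings with no critical cells. On finite complexes, closed gradient paths were studied in \cite{Fo2,EJ}; they count in two adjacent dimensions. Rays were studied for graphs in \cite{AFV}. Kukie\l a \cite{Ku} proved that, for an acyclic matching on a regular CW complex, each class of rays can be traded for one critical cell, provided that there are finitely many classes or that the complex is a graph. He observed that reversing infinitely many rays can create new ones, and left open the cases of infinitely many rays and of multirays, see \cite[Sections 4 and 7]{Ku}. Here we treat all matchings.

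Let $\car$ be a nonzero associative ring with a unit. Modules are left modules, and $\car X$ is the free module on a set $X$. Throughout, $(C_*,\Omega)$ is a chain complex of free $\car$-modules $C_n$, $n\in\dz$, with bases $\Omega_n$ of any cardinality, and $\Omega=\bigcup_n\Omega_n$. Following \cite{Ko}, we write $\bo b=\sum_a w(b\succ a)\,a$, and say that $b$ \emph{covers} $a$ if the weight $w(b\succ a)$ is nonzero.

A \emph{partial matching} $\cm$ is a set of disjoint pairs $(a,b)$ with $w(b\succ a)$ invertible; we write $b=u(a)$. Let $\cd(\cm)$, $\cu(\cm)$ and $\cc(\cm)$ be the sets of lower elements of pairs, upper elements of pairs, and unmatched or \emph{critical} elements. A subscript indicates the dimension, and $c_n=|\cc_n(\cm)|$. Let $T_*(\cm)$ be the subcomplex generated by $\cu(\cm)$. The complex $\car\xrightarrow{\rm id}\car$ in dimensions $d$ and $d-1$ is denoted by $\atom(d)$.

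\begin{definition}
The {\bf gradient graph} $\Gamma=\Gamma(\cm)$ has vertex set $\cd(\cm)$. If $u(a)$ covers a vertex $a'\ne a$, it has one arrow $a\to a'$ when $w(u(a)\succ a')$ is invertible, and two parallel arrows when it is not. Its part in dimension $n$ is $\Gamma_n$.
\end{definition}

Each vertex has finitely many outgoing arrows. A \emph{path} is a finite, possibly trivial, or one-way infinite sequence of consecutive arrows, with repetitions allowed. A \emph{ray} is an infinite path without repeated vertices. The matching is \emph{acyclic} if $\Gamma$ has no directed cycles, and \emph{terminating} if it has no infinite paths. Let $\nu_n$ be the supremum of the cardinalities of families of vertex-disjoint infinite paths in $\Gamma_n$.

\begin{definition}
An {\bf orbit} is a class of infinite paths under the relation of having a common tail. A finite path is {\bf ambiguous} if some other path has the same first vertex and the same last vertex. An infinite path, and its orbit, are {\bf recurrent} if every tail contains an ambiguous segment.
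\end{definition}

A directed cycle gives a recurrent orbit, since a closed path has the same ends as a trivial one. So does a ray with infinitely many noninvertible weights. For an acyclic matching on a regular CW complex, the recurrent paths are the \emph{multirays} of \cite{Ku}, that is, the rays with bypasses arbitrarily far out.

\begin{definition}
A {\bf rematching} of $\cm$ is a terminating matching $\cn$ with $\cu(\cn)\subseteq\cu(\cm)$ and $\cd(\cn)\subseteq\cd(\cm)$.
\end{definition}

The rematchings can be read off from $\Gamma(\cm)$ alone. The terminating case of the theory is known, see \cite{Ko,Sk,JW}; we include a proof of the form that we need.

\begin{proposition}\label{prop:term}
If $\cn$ is terminating, then $T_*(\cn)$ has the basis $\{b,\bo b: b\in\cu(\cn)\}$, and $C_*=C^\cn_*\oplus T_*(\cn)$, where $C^\cn_n\simeq\car\,\cc_n(\cn)$. The boundary of a critical element $s$ in $C_*^\cn$ is
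\[
\sum(-1)^k\,w(s\succ a_1)\,w(b_1\succ a_1)^{-1}\,w(b_1\succ a_2)\cdots w(b_k\succ a_k)^{-1}\,w(b_k\succ t)\;t .
\]
The sum is over $k\ge0$, critical $t$, and sequences of pairs $(a_i,b_i)\in\cn$ with $a_i\neq a_{i+1}$; the terms with $k=0$ are $w(s\succ t)\,t$.
\end{proposition}

\begin{proof}
By König's lemma, only finitely many paths start at a vertex $a$ of $\Gamma(\cn)$; let $h(a)$ be their greatest length. If $(a,b)\in\cn$, then $\bo b$ is an invertible multiple of $a$, plus a combination of elements of $\cu(\cn)\cup\cc(\cn)$ and of vertices with smaller $h$. So replacing each $a$ by $\bo b$ gives a new basis of $C_*$.

Define a linear map $\sigma$ by $\sigma(\bo b)=b$ for $b\in\cu(\cn)$, and by zero on the rest of the new basis. The chain map $\bo\sigma+\sigma\bo$ is a projection onto $T_*(\cn)$. Let $C_*^\cn\simeq C_*/T_*(\cn)$ be its kernel. In the quotient, each pair $(a,b)$ gives the relations $b=0$ and $a=-w(b\succ a)^{-1}\sum_{t\ne a}w(b\succ t)\,t$. Repeated substitution into $\bo s$ gives the formula.
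\end{proof}

The next proposition takes the place of the linear extension used in \cite{Ko}. A similar dichotomy underlies Ephrem's description of the graph $C^*$-algebras of type I \cite{Ep}.

\begin{proposition}\label{prop:blocks}
The vertices of $\Gamma$ can be partitioned into a well-ordered family of countable {\bf blocks}, so that no arrow leads from a block to a later one, and the subgraph induced on each block is one of the following:
\begin{enumerate}
\item[(1)] a single vertex;
\item[(2)] a directed cycle;
\item[(3)] a rooted tree, directed away from the root, in which every vertex has a child;
\item[(4)] a connected graph carrying uncountably many recurrent orbits.
\end{enumerate}
If only countably many infinite paths start at each vertex, then all blocks can be taken to be single vertices, cycles, or rays.
\end{proposition}

\begin{proof}
We choose the blocks by transfinite induction. Let $H\neq\emptyset$ be the subgraph induced on the vertices not yet used, and let $H(v)$ be its part reachable from $v$. It is countable, and no arrow of $H$ leaves it. The next block will be some $H(v)$.

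\smallskip\noindent{\it Case 1.} Some $H(v)$ is a single vertex, a cycle, or a ray. We take it.

\smallskip
Suppose that Case 1 fails. Then every vertex of $H$ has an outgoing arrow in $H$. Moreover, from every vertex one can reach a \emph{branch vertex}, one with at least two outgoing arrows in $H$; otherwise $H(v)$ would be a ray, or would lead into a cycle with no exit. Hence uncountably many infinite paths start at every vertex of $H$. This proves the last assertion.

\smallskip\noindent{\it Case 2.} Case 1 fails, and for some $v$ each vertex of $H(v)$ is reached from $v$ by exactly one path in $H$. Then $H(v)$ is of type (3), and we take it.

\smallskip\noindent{\it Case 3.} Both cases fail. Then every vertex of $H$ starts an ambiguous path in $H$. Fix one for each vertex, fix a path from each vertex to a branch vertex, and fix two arrows out of each branch vertex. Starting at any $v$, repeat the following forever: walk to a branch vertex, leave it by one of the two arrows, and traverse an ambiguous path. Different sequences of choices give different recurrent paths. An orbit contains only countably many paths starting at $v$, since each is a finite path followed by a tail of a fixed representative. So $H(v)$ is of type (4), and we take it.
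\end{proof}

\section{The main theorem.}

We now change the matching inside each block separately. The well-ordering of the blocks is what prevents new rays from appearing at limit stages.

\begin{theorem}\label{thm:main}
Let $(C_*,\Omega)$ be any free chain complex with a basis, and let $\cm$ be any partial matching. Then $\cm$ has a rematching $\cn$ such that
\[
C_*=C_*^\cn\oplus T_*,\qquad T_*\simeq\bigoplus_{(a,b)\in\cn}\atom(\dim b),
\]
and $C_n^\cn$ is freely generated by
\[
\cc_n(\cn)=\cc_n(\cm)\sqcup A_n\sqcup u(B_{n-1}),\qquad\text{where } B_n\subseteq A_n\subseteq\cd_n(\cm).
\]
There is an injection $\rho$ from $A_n$ to the set of orbits of $\Gamma_n$, with $\rho(a)$ recurrent exactly when $a\in B_n$, and $\nu_n\le|A_n|\le\aleph_0\cdot\nu_n$. Furthermore:
\begin{enumerate}
\item[(i)] If there are no recurrent orbits, then $B_n=\emptyset$ and $|A_n|=\nu_n$ for all $n$, and
\[T_*=T_*(\cm)\simeq\bigoplus_{(a,b)\in\cm}\atom(\dim b).\]
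\item[(ii)] If only countably many infinite paths start at each vertex, then $\rho$ is a bijection, and the recurrent orbits are precisely the directed cycles.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the blocks of Proposition \ref{prop:blocks}. Along a path the index of the block never increases. Hence a path between two vertices of one block stays in that block, and every infinite path has a tail inside one block, which is not of type (1).

For each block $X$ we define $\cn$ on $X\cup u(X)$, together with the parts of $A=\bigcup A_n$ and $B=\bigcup B_n$ lying in $X$. The symbol $u$ always refers to $\cm$.

\smallskip\noindent{\it Type (1).} Keep the pair.

\smallskip\noindent{\it Type (2).} Delete one pair $(a,u(a))$ and keep the others. Put $a$ into $A$ and $B$, and let $\rho(a)$ be the orbit of the cycle.

\smallskip\noindent{\it Type (3).} Choose a child $f(a)$ of each $a\in X$, and replace $(a,u(a))$ by $(f(a),u(a))$. The map $f$ is injective, and the new weights are invertible because a tree has no parallel arrows. Put $X\sm f(X)$ into $A$. For $a$ in this set, let $\rho(a)$ be the orbit of $a\to f(a)\to f^2(a)\to\cdots$. These rays partition $X$. They are not recurrent, since no path inside $X$ is ambiguous. This step is the ray reversal of \cite{Ku}, performed on all these rays at once.

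\smallskip\noindent{\it Type (4).} Delete all pairs. Put $X$ into $A$ and $B$, and let $\rho$ be any injection from the countable set $X$ to the recurrent orbits of the block.

\smallskip
The critical elements of $\cn$ are as stated, and $\rho$ has the stated properties. We check that $\cn$ is terminating. A vertex of $\Gamma(\cn)$ lying in a block $X$ is matched to an element of $u(X)$, so its arrows lead to $X$ or to earlier blocks. An infinite path of $\Gamma(\cn)$ would therefore have a tail in one block. This is impossible for the types (1), (2) and (4), where the part of $\Gamma(\cn)$ in the block is a vertex, a finite path, or empty. For type (3), the elements of $X$ covered by $u(a)$ are $a$ and its children, and the children other than $f(a)$ are critical for $\cn$. So the only possible arrow from $f(a)$ within $X$ leads to $a$. It moves towards the root, and there is no infinite path. Proposition \ref{prop:term} now gives the decomposition, with $T_*=T_*(\cn)$.

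Next, a block $X$ contains at most $|A\cap X|$ disjoint infinite paths. As $X$ is countable, this needs an argument only for type (3) with $A\cap X$ finite. There, an infinite path eventually avoids $A$, so it eventually follows $f$, and it lies in one of the orbits $\rho(a)$. Thus $\nu_n\le|A_n|$. Conversely, each block meeting $A$ is countable and contains an infinite path, so $|A_n|\le\aleph_0\cdot\nu_n$.

In the situation (i), only the types (1) and (3) occur. Hence $B=\emptyset$, $\cu(\cn)=\cu(\cm)$, and the orbits $\rho(a)$ have disjoint representatives, so $|A_n|=\nu_n$. In the situation (ii), every block other than a vertex is a cycle or a ray. It carries exactly one orbit, and this orbit is recurrent only for a cycle.
\end{proof}

\begin{remark}
If $\cm$ is terminating, then $\cn=\cm$, and we recover the theorem of \cite{Ko}. The hypothesis in (ii) cannot be dropped, even under (i): the binary tree has countably many vertices and uncountably many orbits.
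\end{remark}

\begin{remark}
A regular CW complex with a terminating matching is homotopy equivalent to a CW complex with one $n$-cell for each critical $n$-cell \cite[Section 6]{Ku}. So the counts in Theorem \ref{thm:main} also hold for homotopy types. In particular, an acyclic matching without multirays gives a model with exactly $c_n+\nu_n$ cells of dimension $n$. Kukie\l a's theorem for finitely many classes of rays is a special case of (ii).
\end{remark}

\begin{remark}\label{rem:mobius}
Acyclicity alone does not allow one to omit $B_n$, even for locally finite simplicial $2$-complexes. For $i\geq 0$, let $L_i$ be a triangulated Möbius band whose boundary $S_i$ and core $S_{i+1}$ are disjoint $3$-cycles. Glue the bands along these cycles. Each $L_i$ collapses onto $S_{i+1}$, and the collapses together form an acyclic matching with no critical cells. Here $\nu_2=0$. Also $\nu_1\le3$, since a ray meets all but finitely many $S_i$.

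The first integral homology group is $\dz[1/2]$. This is not the sum of a free group and a finitely generated one. Hence every free complex with this homology has infinite rank in dimensions $1$ and $2$. Thus both $B_1$ and the factor $\aleph_0$ are needed, and Kukie\l a's count fails in dimension $2$.
\end{remark}

For acyclic matchings with recurrent rays, the bound $c_n+\nu_n$ still holds on an exhausting family of subcomplexes, and it holds globally over fields. The separation argument below goes back to Halin \cite{Ha}.

\begin{theorem}\label{thm:acyclic}
Let $\cm$ be any acyclic matching on $(C_*,\Omega)$.
\begin{enumerate}
\item[(i)] Every finite subset of $\Omega$ lies in a set $\Omega'\subseteq\Omega$, finite in each dimension and spanning a subcomplex, on which $\cm$ leaves at most $c_n+\nu_n$ elements of dimension $n$ unmatched, for all $n$.
\item[(ii)] If $\car$ is a field, then $C_*=C'_*\oplus T_*(\cm)$, where $T_*(\cm)\simeq\bigoplus_{(a,b)\in\cm}\atom(\dim b)$ and $\dim C'_n\le c_n+\nu_n$. Equality holds if the nonzero weights between $\cu_{n+1}(\cm)$ and $\cd_n(\cm)$ are algebraically independent over the prime field.
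\end{enumerate}
\end{theorem}

\begin{proof}
We first show that for each finite $S\subseteq\cd_n(\cm)$, some set $X$ of at most $\nu_n$ vertices meets every ray starting in $S$. If $\nu_n$ is infinite, take the vertices of a maximal family of disjoint rays; this $X$ does not depend on $S$. Let $\nu_n$ be finite, and let $S_j$ be the finite set of vertices reachable from $S$ in at most $j$ steps. Every ray from $S$ leaves $S_j$. If no $X$ exists, Menger's theorem therefore gives $\nu_n+1$ disjoint paths from $S$ to $S_{j+1}\sm S_j$, for every $j$. König's lemma then gives $\nu_n+1$ disjoint rays, a contradiction.

The set $Y$ of vertices reachable from $S$ by paths avoiding $X$ is finite, again by König's lemma.

(i) Start with the given set, and enlarge it for decreasing $n$. At stage $n$, first add all elements covered by the $(n+1)$-dimensional elements already chosen. Let $S$ be the chosen part of $\cd_n(\cm)$, and take $X$ and $Y$ as above. Then add $u(Y)$ and all elements covered by it. The resulting set $\Omega'$ spans a subcomplex. An element of $\Omega'_n$ with no partner in $\Omega'$ is critical for $\cm$ or lies in $X$.

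(ii) Let $\delta_n:\car\,\cu_{n+1}(\cm)\to\car\,\cd_n(\cm)$ be the corresponding block of $\bo$, and let $E_n$ be its cokernel. On any finite set of pairs $\delta_n$ is triangular with nonzero diagonal, so $\delta_n$ is injective. Hence the elements $b,\bo b$, for $b\in\cu(\cm)$, extend to a homogeneous basis of $C_*$, and $T_*(\cm)$ splits off as in Proposition \ref{prop:term}. The complement has dimension $c_n+\dim E_n$. In $E_n$ each vertex is a combination of its successors, so $S$ lies in the span of $X$. Therefore $\dim E_n\le\nu_n$.

Now let the weights be algebraically independent, and let $S$ be the set of first vertices of a family of disjoint rays. Let $f$ move each vertex of these rays one step forward and fix all other vertices. It is injective, and its image misses $S$. For finite $Y\subseteq\cd_n(\cm)$, the minor of $\delta_n$ on $u(Y)$ and $f(Y)$ is a nonzero polynomial in the weights. So no nonzero element of the image of $\delta_n$ is supported on $S$, and $\dim E_n\ge|S|$.
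\end{proof}

\section{The converse statements.}

We show that rematching accounts for everything that the gradient graph can guarantee. Say that $\cm$ \emph{splits off} if $T_*(\cm)$ is a direct summand of $C_*$ with basis $\{b,\bo b:b\in\cu(\cm)\}$.

\begin{theorem}\label{thm:split}
For a partial matching $\cm$ with gradient graph $\Gamma$, the following are equivalent:
\begin{enumerate}
\item[(a)] every matching with gradient graph $\Gamma$, on a free complex over any ring, splits off;
\item[(b)] the same holds over commutative rings;
\item[(c)] $\cm$ has a rematching $\cn$ with $\cu(\cn)=\cu(\cm)$.
\end{enumerate}
\end{theorem}

A \emph{pattern} $P=(U,W)$ is a bipartite graph in which each $b\in U$ has finitely many neighbours, and some edges are \emph{marked}. Let $\Lambda$ be the free associative $\dq$-algebra on variables $x_e$, one for each edge, with the variables of the marked edges inverted. Put
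\[\delta:\Lambda U\to\Lambda W,\qquad \delta b=\sum_{e=ba}x_e\,a.\]
This is a two-term complex, and its partial matchings are the matchings of $P$ by marked edges. A \emph{specialization} is a homomorphism $\Lambda\to\dq$, that is, an assignment of rational values to the variables, nonzero on the marked edges. When passing to a subpattern, we set the superfluous variables equal to $1$.

Given $\cm$, take the pattern of covering relations from $\cu(\cm)$ to $\cd(\cm)$, and mark those of invertible weight. The \emph{generic complex} $K_*=\Lambda\Omega$ has boundary $\delta$ on $\cu(\cm)$ and zero on the rest of $\Omega$. On $K_*$, the matching $\cm$ has the same gradient graph and the same critical elements as on $C_*$.

\begin{theorem}\label{thm:opt}
Every partial matching $\cm$ has a rematching $\cn$ such that
\[\rk F_n\ge|\cc_n(\cn)|\quad\text{for all }n,\]
for every complex $F_*$ of free $\Lambda$-modules with $H_*(F_*)\simeq H_*(K_*)$.
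\end{theorem}

Thus every complex with the given gradient graph and critical elements reduces to $|\cc_n(\cn)|$ generators in dimension $n$, and one such complex cannot be reduced further in any dimension.

We need three lemmas. The first is an infinite version of the triangularity criterion for zero patterns of full rank, see \cite{HS}. Its proof uses Kaplansky's device of countable closures \cite{Ka}.

\begin{lemma}\label{lem:left}
If $\delta$ has a left inverse over the abelianization of $\Lambda$, then $P$ has a terminating matching covering $U$.
\end{lemma}

\begin{proof}
Let $\sigma\delta=\mathrm{id}$. For $Y\subseteq W$, let $s(Y)\subseteq U$ be the union of the supports of $\sigma(a)$, $a\in Y$. For $X\subseteq U$, let $\Delta(X)$ be the set of its neighbours. Both operations preserve finiteness. For finite $X$, let $\varphi(X)$ be the set of $a\in W$ joined to $X$ by exactly one edge, that edge being marked.

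We can specialize so that, for each $a\notin\varphi(X)$, the values of the edges between $a$ and $X$ sum to zero. Then $\delta(\sum_{b\in X}b)$ is supported on $\varphi(X)$. Applying the specialization of $\sigma$ gives
\begin{equation}\label{eq:free}
X\subseteq s(\varphi(X)).
\end{equation}
Call $J\subseteq U$ \emph{saturated} if $s(\Delta(J))\subseteq J$. Call it \emph{strong} if $\varphi(X)\not\subseteq\Delta(J)$ for all finite nonempty $X\subseteq U\sm J$. By (\ref{eq:free}), saturated sets are strong.

Let $J$ be saturated, and let $G\subseteq U\sm J$ be finite. We claim that $J\cup G^*$ is strong for some finite $G^*\supseteq G$. Consider the finite sets $X\subseteq U\sm J$ with $\varphi(X)\subseteq\Delta(J\cup G)$. They include $G$, are closed under finite unions, and lie in the finite set $s(\Delta(G))$ by (\ref{eq:free}). Let $G^*$ be the largest one. If a finite set $X$ is disjoint from $J\cup G^*$, and $\varphi(X)\subseteq\Delta(J\cup G^*)$, then
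\[\varphi(X\cup G^*)\subseteq\varphi(G^*)\cup\big(\varphi(X)\sm\Delta(G^*)\big)\subseteq\Delta(J\cup G).\]
So $X=\emptyset$ by maximality, which proves the claim.

If $J\ne U$ is saturated, the claim gives strong sets $J\subsetneq J_1\subseteq J_2\subseteq\cdots$, with $J_i\sm J$ finite and $s(\Delta(J_i))\subseteq J_{i+1}$. Their union is saturated. Since $\emptyset$ and all unions of saturated sets are saturated, transfinite induction gives a continuous well-ordered chain of strong sets from $\emptyset$ to $U$, with finite steps.

For a step from $J$ to $J\sqcup X$, choose $a\in\varphi(X)\sm\Delta(J)$, and match it to its neighbour $b\in X$. Declare $b$ the last element of $X$, and repeat with $X\sm\{b\}$. This well-orders $U$ so that no element is adjacent to the partner of a later one. Hence we have a matching, and it is terminating.
\end{proof}

The other two lemmas use the following \emph{patching} observation. Let $\cn_0$ be a terminating matching of $P$, let $U_0\subseteq U$ be finite, and let $W_0\subseteq W$ be a finite set of unmatched elements. Let $U'$ consist of $U_0$ and the partners of all vertices of $\Gamma(\cn_0)$ reachable from $\Delta(U_0)$. Put $W'=W_0\cup\Delta(U')$. The pattern $P'=(U',W')$ is finite, and each pair of $\cn_0$ lies inside it or is disjoint from it. Replacing $\cn_0$ on $P'$ by any acyclic matching of $P'$ gives a terminating matching of $P$, because a path that enters $W'$ stays there.

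The next lemma identifies a number of generators with a zero forcing number; see \cite{TD} for the relation between zero forcing and matchings. The construction of a module one vector at a time is in the spirit of Lewin's Schreier technique \cite{Le}.

\begin{lemma}\label{lem:gen}
If the cokernel of $\delta$ is generated by $r$ elements, where $r$ is any cardinal, then $P$ has a terminating matching leaving at most $r$ elements of $W$ unmatched.
\end{lemma}

\begin{proof}
Suppose first that $P$ is finite. Isolated elements of $U$ can be discarded. If $b\in U$ has only one edge $ba$, and it is marked, we match $a$ with $b$, delete both, and use induction. So assume that there are no such elements.

The \emph{letters} are the $x_e$, and the $x_e^{-1}$ for marked $e$. A \emph{partial module} is a $\dq$-vector space $V$ in which each letter $y$ acts linearly from a subspace $V_y$ to $V$, with inverse letters acting by mutually inverse bijections. A subspace $V'$ is \emph{closed} if $y(V'\cap V_y)\subseteq V'$ for all $y$. A subset \emph{generates} the smallest closed subspace containing it. Given $v\in V\sm V_y$, we form an \emph{extension} $V^+=V\oplus\dq t$ by setting $yv=t$, and also $y^{-1}t=v$ if $y^{-1}$ is a letter.

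\smallskip\noindent{\it Step 1. If $V^+$ is generated by $r$ elements, then so is $V$.}
Put $\Pi=v+V_y$. For $p\in\Pi$ we have $yp\in t+V$. The new domain of $y$ is $V_y\oplus\dq p$, and that of $y^{-1}$, if present, is $V_{y^{-1}}\oplus\dq\,yp$. Hence:
\begin{center}
$(*)$\quad if $V''$ is closed in $V$ and $p\in V''\cap\Pi$, then $V''\oplus\dq\,yp$ is closed in $V^+$.
\end{center}
Let a subspace $S$ of dimension at most $r$ generate $V^+$, and let $V'$ be the closed subspace of $V$ generated by $S\cap V$. If $S\subseteq V$, then $V'$ meets $\Pi$, since otherwise it would be closed in $V^+$. Then $V'=V$ by $(*)$.

Otherwise $S=(S\cap V)\oplus\dq s$, with $s\in t+V$. Suppose that, for some $p\in\Pi$, one of the vectors $p$ and $s-yp$ lies in $V'$. The other one, together with $S\cap V$, generates a closed subspace $V''$ of $V$ containing both. Then $S\subseteq V''\oplus\dq\,yp$, so $V''=V$ by $(*)$. If there is no such $p$, then $V'\oplus\dq s$ meets the new domains only within the old ones. It is therefore closed in $V^+$, and $V'=V$.

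\smallskip\noindent{\it Step 2. The partial module of $P$.}
Let $V$ be the vector space on $W$ and on the $m$ edges of $P$, modulo the relations that the edges at each $b\in U$ sum to zero. Then $\dim V=|W|+m-|U|$. For $e=ba$, let $x_e$ have domain $\dq a$ and send $a$ to $e$. If $e$ is marked, then $e\neq0$ in $V$ by our assumption, so this defines a partial module.

Finitely many extensions make all letters defined on $V$. Repeating this, we get a sequence of extensions whose union is a $\Lambda$-module. It is generated by $W$ and satisfies the relations $\delta b=0$. So it is a quotient of the cokernel of $\delta$, and it has $r$ generators. Expressing $W$ through these generators takes finitely many applications of letters. Hence they generate some term of the sequence as a partial module. By Step 1, $V$ is generated by $r$ elements.

\smallskip\noindent{\it Step 3. The matching.}
Start with a generating subspace of $V$ of dimension at most $r$. While the current subspace is not $V$, it is not closed. So for some edge $e=ba$, either it contains $a$ but not $e$, or $e$ is marked and it contains $e$ but not $a$. Adjoin the missing vector, and call $e$ \emph{used}. No edge is used twice, and at least $|W|+m-|U|-r$ edges are used. Hence at least $|W|-r$ elements $b\in U$ have all their edges used.

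For such $b$, let $e=ba$ be the edge used last. Before that step, the other edges at $b$ were in the subspace, and therefore so was $e$. Thus $e$ is marked, and this step adjoins $a$, while all other neighbours of $b$ are already present. Match $a$ with $b$. These pairs are disjoint, and every arrow of their gradient graph leads to a vertex adjoined earlier. This proves the finite case.

\smallskip
Now let $P$ be arbitrary. Represent the generators by chains supported on a set $W_0$, which is finite if $r$ is finite, and has cardinality at most $r$ otherwise. Start with $Y=W_0$. Whenever some $b$ has exactly one edge $ba$ with $a\notin Y$, and this edge is marked, match $a$ with $b$ and add $a$ to $Y$. Continued transfinitely, this gives a terminating matching $\cn_0$.

When the process stops, we can specialize so that, for each $b$, the edges from $b$ to $W\sm Y$ sum to zero. The indicator function of $W\sm Y$ then defines a $\Lambda$-linear map from the cokernel to $\dq$, and this map kills the generators. Hence $Y=W$, and we are done if $r$ is infinite.

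If $r$ is finite, expressing $W_0$ through the generators uses the relations $\delta b=0$ only for $b$ in a finite set $U_0$. Form $P'$ as in the patching observation. Its cokernel is generated by $W_0$, because $\cn_0$ matches the rest of $W'$. Hence it is generated by $r$ elements. Apply the finite case to $P'$, and patch.
\end{proof}

\begin{lemma}\label{lem:rel}
If $\mathrm{id}-\sigma\delta$ factors through a free module of rank $r$, for some $\sigma:\Lambda W\to\Lambda U$, then $P$ has a terminating matching leaving at most $r$ elements of $U$ unmatched.
\end{lemma}

\begin{proof}
The image of $\mathrm{id}-\sigma\delta$ lies in $\Lambda U_0$, where $U_0$ is finite if $r$ is finite, and $|U_0|\le r$ otherwise. The restriction of $\delta$ to $\Lambda(U\sm U_0)$ has a left inverse. By Lemma \ref{lem:left}, some terminating matching $\cn_0$ covers $U\sm U_0$. This suffices if $r$ is infinite.

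If $r$ is finite, form $P'$ as in the patching observation, with $W_0=\emptyset$. Let $D$ be the $U'\times W'$ matrix of $\delta$. Since $W'=\Delta(U')$, restricting the factorization to the rows and columns in $U'$ gives a matrix identity $I=DS+XY$, where $X$ has $r$ columns. So the right module $\Lambda^{U'}/D\Lambda^{W'}$ has $r$ generators. The anti-automorphism of $\Lambda$ that reverses words turns it into the cokernel for the pattern $(W',U')$. Lemma \ref{lem:gen} gives an acyclic matching of that pattern with at most $r$ elements of $U'$ unmatched. Interchanging the two sides only reverses the gradient graph, so the matching is acyclic on $P'$ as well. Now patch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Condition (c) depends only on $\Gamma$, and it implies (a) by Proposition \ref{prop:term}. Clearly (a) implies (b). Assume (b), and apply it to $K_*$ taken over the abelianization of $\Lambda$. The projection onto $T_*(\cm)$, followed by the map $\bo b\mapsto b$, $b\mapsto 0$, gives a left inverse of $\delta$. Lemma \ref{lem:left} gives (c).
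\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The ring $\Lambda$ is the monoid algebra, over a field, of the free product of a free monoid and a free group. Over such a ring, submodules of free modules are free, and free modules have a unique rank. This is due to Cohn; see \cite{Pi} for a proof and the history.

Let $\delta_n:\Lambda\,\cu_{n+1}(\cm)\to\Lambda\,\cd_n(\cm)$ be the component of $\delta$, with pattern $P_n$, kernel $L_n$ and cokernel $E_n$. A rematching amounts to a choice of a terminating matching in each $P_n$.

Suppose that such a matching leaves $\alpha$ lower and $\beta$ upper elements unmatched. By Proposition \ref{prop:term}, $\delta_n$ is homotopy equivalent to a two-term free complex with ranks $\alpha$ and $\beta$. For a second matching, the cone of the resulting equivalence is split exact, which gives $\alpha+\beta'=\alpha'+\beta$. So $\alpha<\alpha'$ and $\beta'<\beta$ cannot both hold. Hence some matching of $P_n$ minimizes both numbers; call them $\alpha_n$ and $\beta_n$. Let $\cn$ be the union of these matchings. Then $|\cc_n(\cn)|=c_n+\alpha_n+\beta_{n-1}$.

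Let $Z_n$ and $I_n$ be the cycles and the boundaries in $F_n$. We have
\[Z_n/I_n\simeq H_n(K_*)=\Lambda\,\cc_n(\cm)\oplus E_n\oplus L_{n-1}.\]
Let $Z'_n\subseteq Z_n$ be the preimage of $E_n$. All the modules $Z_n'$, $I_n$ and $L_n$ are free, so
\begin{equation}\label{eq:ranks}
F_n\simeq\Lambda\,\cc_n(\cm)\oplus Z'_n\oplus(I_{n-1}\oplus L_{n-1}).
\end{equation}
Both $I_n\to Z'_n$ and $\operatorname{im}\delta_n\to\Lambda\,\cd_n(\cm)$ are free resolutions of $E_n$, and $L_n$ is a direct summand of the domain of $\delta_n$. Hence $\delta_n$ is homotopy equivalent to $I_n\oplus L_n\to Z'_n$. In particular, $E_n$ has $\rk Z'_n$ generators, and $\mathrm{id}-\sigma\delta_n$ factors through $I_n\oplus L_n$ for some $\sigma$. Lemmas \ref{lem:gen} and \ref{lem:rel} give $\alpha_n\le\rk Z'_n$ and $\beta_n\le\rk(I_n\oplus L_n)$. The theorem follows from (\ref{eq:ranks}).
\end{proof}

\begin{remark}
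Condition (c) of Theorem \ref{thm:split} can hold in the presence of recurrent orbits. If $\Gamma$ has the arrows $k\to k+1$ and $k\to k+2$ for $k\ge0$, one can match $u(k)$ with $k+2$.

Both theorems of this section concern all complexes with a given gradient graph; an individual complex may have a smaller model. The proof of Theorem \ref{thm:opt} uses a noncommutative ring, and we do not claim its analogue for commutative rings.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFV} R. Ayala, L.M. Fernández, J.A. Vilches, Discrete Morse inequalities on infinite graphs, Electron. J. Combin. 16 (2009), R38.

\bibitem{CLZ} J. Chen, Y. Liu, G. Zhou, Algebraic Morse theory via homological perturbation lemma, arXiv:2404.10165.

\bibitem{EJ} M. Eidi, J. Jost, Floer homology: from generalized Morse--Smale dynamical systems to Forman's combinatorial vector fields, arXiv:2105.02567.

\bibitem{Ep} M. Ephrem, Characterizing liminal and type I graph $C^*$-algebras, J. Operator Theory 52 (2004), 303--323.

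\bibitem{Fo} R. Forman, Morse theory for cell complexes, Adv. Math. 134 (1998), 90--145.

\bibitem{Fo2} R. Forman, Combinatorial vector fields and dynamical systems, Math. Z. 228 (1998), 629--681.

\bibitem{Ha} R. Halin, Über die Maximalzahl fremder unendlicher Wege in Graphen, Math. Nachr. 30 (1965), 63--85.

\bibitem{HS} D. Hershkowitz, H. Schneider, Ranks of zero patterns and sign patterns, Linear and Multilinear Algebra 34 (1993), 3--19.

\bibitem{JW} M. Jöllenbeck, V. Welker, Minimal resolutions via algebraic discrete Morse theory, Mem. Amer. Math. Soc. 197 (2009), no. 923.

\bibitem{Ka} I. Kaplansky, Projective modules, Ann. of Math. 68 (1958), 372--377.

\bibitem{Ko} D.N. Kozlov, Discrete Morse theory for free chain complexes, C. R. Acad. Sci. Paris, Ser. I 340 (2005), 867--872; arXiv:cs/0504090.

\bibitem{Ku} M. Kukie\l a, The main theorem of discrete Morse theory for Morse matchings with finitely many rays, Topology Appl. 160 (2013), 1074--1082. Section numbers refer to the preprint \emph{Construction of the discrete Morse complex in the non-compact case}, arXiv:1112.2312.

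\bibitem{Le} J. Lewin, Free modules over free algebras and free group algebras: the Schreier technique, Trans. Amer. Math. Soc. 145 (1969), 455--465.

\bibitem{Pi} A. Pitarch, Monoid rings that are firs, Publ. Mat. 34 (1990), 217--221.

\bibitem{Sk} E. Sköldberg, Morse theory from an algebraic viewpoint, Trans. Amer. Math. Soc. 358 (2006), 115--129.

\bibitem{TD} M. Trefois, J.-C. Delvenne, Zero forcing number, constrained matchings and strong structural controllability, arXiv:1405.6222.

\end{thebibliography}

\end{document}
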